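\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2.5cm}
{\large\bf Scalar form factor and angular distribution asymmetry in
$\tau^-\to\pi^-\pi^0\nu_\tau$ decay at first order in isospin breaking}
\vspace*{1.5cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent We calculate the matrix element
$H(s)=\langle\pi^-\pi^0|\bar du|0\rangle$ through which a charged scalar
generates an angular distribution asymmetry in
$\tau^-\to\pi^-\pi^0\nu_\tau$ decay. At first order in isospin breaking,
with electromagnetism included, $\sqrt2H(0)$ is shown to equal the
derivative of $m_{\pi^-}^2-m_{\pi^0}^2$ with respect to $m_d-m_u$. Lattice
input then gives $H(0)=16\pm5$ MeV, about 40 times smaller than the value in
current effective theory analyses. The $s$ dependence is obtained at one
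loop in chiral perturbation theory. It involves the $\eta\pi$ and $K\bar K$
channels, and hence the $a_0(980)$, which the usual Omn\`es form omits. In
the two-Higgs-doublet model of type II with
$\tan\beta/m_{H^\pm}=0.4$ GeV$^{-1}$, for which asymmetries up to
$4\times10^{-3}$ were predicted, we find $(1.1\pm0.4)\times10^{-5}$ at
$s=0.3$ GeV$^2$. A unitarized extension gives at most about
$2\times10^{-5}$ from there up to $s=1$ GeV$^2$.
\end{abstract}
\end{titlepage}

Hadronic decays of the $\tau$ lepton test the charged current between light
quarks and third-generation leptons, and they constrain interactions beyond
the standard model (SM) wherever the hadronic matrix elements are known
\cite{Pich,CDFGR}. The mode $\tau^-\to\pi^-\pi^0\nu_\tau$ has the largest
branching ratio, and its angular distribution has repeatedly been proposed
as a probe of scalar interactions. The purpose of this paper is to calculate
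the matrix element on which these proposals rest,
\beq\label{Hdef}
H(s)=\langle\pi^-(p_-)\pi^0(p_0)|\bar du|0\rangle\equiv H(0)\,h(s),\qquad
s=(p_-+p_0)^2,
\eeq
and to obtain from it the asymmetry induced by a charged Higgs boson or any
other heavy charged scalar. Both the normalization and the shape turn out to
differ substantially from those in use.

The asymmetry was introduced by Gao \cite{Gao}, who found that it could reach
$4\times10^{-3}$ in the two-Higgs-doublet model (2HDM) of type II. His
estimate amounts to $H=\sqrt2B\simeq3.7$ GeV, with $B=m_\pi^2/(m_u+m_d)$.
However, $\bar du$ is odd under $G$ parity and a pion pair is even, so $H$
vanishes in the isospin limit. Descotes-Genon and Moussallam \cite{DGM}
studied the SM asymmetry, which is proportional to
$\Delta_\pi=m_{\pi^-}^2-m_{\pi^0}^2$. They described its scalar form factor
by the Omn\`es function of the $I=2$ $S$-wave phase shift $\delta$,
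\beq\label{Omnes}
\Omega(s)=\exp\left[\frac s\pi\int_{4m_\pi^2}^\infty
\frac{\delta(s')\,ds'}{s'(s'-s-i0)}\right].
\eeq
Miranda and Roig \cite{MR} combined this with the divergence of the vector
current and wrote
\beq\label{old}
H(s)=\frac{\sqrt2\,\Delta_\pi}{m_d-m_u}\,\Omega(s),
\eeq
which gives $H(0)\simeq0.71$ GeV for the measured pion masses. With the same
normalization, Ref.~\cite{LRR} found that present bounds allow asymmetries of
up to about $0.1$. More recently, the asymmetry was again suggested as a
probe of the scalar coupling in Ref.~\cite{EPPRR}.

There are two difficulties with eq.~(\ref{old}). First, $\Delta_\pi$ is
almost entirely electromagnetic \cite{Das}, so the right-hand side diverges
for $m_d\to m_u$. The cause is that the divergence of $\bar d\gamma^\mu u$
contains a term proportional to $eA_\mu\bar d\gamma^\mu u$ besides
$(m_d-m_u)\bar du$. The need to remove the electromagnetic mass splitting is
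known from the scalar charge of the nucleon \cite{GAMC}. Second, $\bar du$
creates $\eta\pi^-$ and $K^-K^0$ with full strength, and these states can
rescatter into $\pi^-\pi^0$ at the same order at which $H$ begins. The
form factors of $\bar du$ have been calculated in the isospin limit
\cite{AM15,Shi}, where the two-pion entry is zero, but to our knowledge $H(s)$
has not been. Throughout, we count $m_d-m_u$ and $e^2$ as first order in
isospin breaking and drop higher orders.

With left-handed neutrinos, scalar and pseudoscalar interactions are
described by
\beq\label{Leff}
\begin{split}
{\cal L}=-\frac{G_FV_{ud}}{\sqrt2}\Big[&\bar\nu_\tau\gamma_\mu(1-\gamma_5)\tau\;
\bar d\gamma^\mu(1-\gamma_5)u\\
&+\bar\nu_\tau(1+\gamma_5)\tau\;
\bar d(\epsilon_S^*+\epsilon_P^*\gamma_5)u\Big]+{\rm H.c.}
\end{split}
\eeq
We choose phases such that, in the isospin limit,
$\langle\pi^-\pi^0|\bar d\gamma^\mu u|0\rangle=\sqrt2F_V(p_--p_0)^\mu$ with
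$F_V(0)=1$. The amplitude then takes the form used in Ref.~\cite{Gao},
\beq\label{amp}
{\cal M}=-G_FV_{ud}\,\bar u_\nu\left[F_V(p_--p_0)_\mu\gamma^\mu(1-\gamma_5)
+F_Sm_\tau(1+\gamma_5)\right]u_\tau,
\eeq
where the new interaction gives
\beq\label{FS}
F_S=\frac{\epsilon_S^*H(s)}{\sqrt2\,m_\tau}.
\eeq
Let $\theta$ be the angle between the $\pi^-$ and the $\tau^-$ in the
two-pion rest frame, and put $x=s/m_\tau^2$ and
$\sigma=(1-4m_\pi^2/s)^{1/2}$. For an unpolarized
$\tau$,\footnote{The sign of the interference term agrees with
Refs.~\cite{MR,EPPRR}. In Ref.~\cite{Gao} this term and $F_S$ both have the
opposite sign, so the sign of the asymmetry is the same.}
\beq\label{rate}
\begin{split}
\frac{d^2\Gamma}{ds\,d\cos\theta}\propto\sigma(1-x)^2\Big\{&
\sigma^2|F_V|^2\left[x+(1-x)\cos^2\theta\right]+|F_S|^2\\
&-2\sigma\,{\rm Re}(F_VF_S^*)\cos\theta\Big\}.
\end{split}
\eeq
The asymmetry is the difference of the rates for $\cos\theta>0$ and
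$\cos\theta<0$, divided by their sum. Away from threshold, its part linear in
the new couplings is therefore
\beq\label{asym}
{\cal A}_S(s)=-\frac{H(0)}{\sqrt2\,m_\tau}\,{\rm Re}\left[\epsilon_S^*K(s)\right],
\qquad K(s)=\frac{3\,h(s)}{\sigma(1+2x)F_V(s)}.
\eeq

Since $H$ is itself of first order, one must ask whether photon exchange with
the $\tau$ competes with it. For decays without a hard photon it does not.
Interchanging the pion momenta sends $\cos\theta$ to $-\cos\theta$. At zeroth
order the SM amplitude has $I=1$ and is antisymmetric under this interchange.
The amplitudes proportional to $\epsilon_{S,P}$ vanish at that order, because
$\bar du$ and $\bar d\gamma_5u$ are both $G$-odd. Thus ${\cal A}_S$ comes only
from the symmetric, $I=2$, part of the first-order amplitudes proportional to
$\epsilon_{S,P}$. Split the electromagnetic current into its isovector,
$G$-even part $j^3_\mu$ and its isoscalar, $G$-odd part $j^0_\mu$. There are
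four cases.
\begin{itemize}
\item[(i)] A photon attached only to the $\tau$ multiplies a vanishing
hadronic matrix element.
\item[(ii)] A photon exchanged between the $\tau$ and the quarks must couple
to $j^0_\mu$, by $G$ parity. The pions then have $I=1$ and the amplitude is
antisymmetric. The same holds for the tensor operator needed to renormalize
these graphs.
\item[(iii)] A real photon must also couple to $j^0_\mu$. As the pion has no
isoscalar charge, there is no soft pole, and this contribution vanishes with
the cut on the photon energy.
\item[(iv)] If the isospin breaking acts only on the quarks, the
pseudoscalar density drops out by parity and the scalar density gives $H(s)$.
\end{itemize}
Hence eq.~(\ref{asym}), with $H$ evaluated in QCD plus QED, is complete at
first order.

We now determine $H(0)$. Let $S^k=\bar q\tau^kq$ with $q=(u,d)^T$, and use
Cartesian pion states $\pi^i$. Only the $G$-odd part of the isospin-breaking
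interaction contributes to $\langle\pi^i|S^k|\pi^j\rangle$. This part consists
of the mass term $\frac12(m_d-m_u)S^3$ and of photon exchange between
$j^0_\mu$ and $j^3_\mu$. The photon term is gauge independent, because
$j^0_\mu$ is conserved and commutes with $S^k$ and $j^3_\mu$. It is infrared
finite, because the pion has no isoscalar charge. Both terms are the $l=3$
component of an isovector $V^l$. At zero momentum transfer, isospin
invariance of the unperturbed theory therefore gives, at first order in $V^l$,
\beq\label{tensor}
\langle\pi^i(p)|S^k|\pi^j(p)\rangle=c_1\,\delta^{ij}\delta^{kl}
+c_2\,\delta^{ik}\delta^{jl}+c_3\,\delta^{il}\delta^{jk}.
\eeq
Neither insertion carries momentum, so the coefficients depend only on
$p^2=m_\pi^2$. Crossing, $i\leftrightarrow j$ with $p\to-p$, then requires
$c_3=c_2$. Now set $l=3$. With $\bar du=(S^1-iS^2)/2$ and
$|\pi^+\rangle=(|\pi^1\rangle+i|\pi^2\rangle)/\sqrt2$, one has
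\beq
H(0)=\langle\pi^0|\bar du|\pi^+\rangle=c_2/\sqrt2 .
\eeq
On the other hand, the Feynman--Hellmann theorem at fixed
$\hat m=(m_u+m_d)/2$ reads
$\partial m_P^2/\partial(m_d-m_u)=-\frac12\langle P|S^3|P\rangle$. By
eq.~(\ref{tensor}) this equals $-c_1/2$ for the charged pion and
$-c_1/2-c_2$ for the neutral one. Subtracting, we obtain the low-energy
theorem
\beq\label{LET}
H(0)=\frac1{\sqrt2}\left.\frac{\partial\Delta_\pi}{\partial(m_d-m_u)}
\right|_{\hat m,\,e^2}.
\eeq
It holds to all orders in the strong interaction and in $\hat m$ and $m_s$.

At $e=0$ the splitting is quadratic in $m_d-m_u$, and eq.~(\ref{LET})
reproduces the Ward identity $H(0)=\sqrt2\Delta_\pi^{\rm QCD}/(m_d-m_u)$. The
dominant electromagnetic splitting does not depend on $m_d-m_u$ and drops
out. Photons enter only through the small term of order $e^2(m_d-m_u)$ in
$\Delta_\pi$. The strong splitting is given by \cite{GL84}
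\beq
\Delta_\pi^{\rm QCD}=\frac{2\ell_7B^2(m_d-m_u)^2}{F^2}\left[1+O(\hat m)\right],
\eeq
and a recent lattice calculation finds $\ell_7=2.79(61)\times10^{-3}$
\cite{l7}. We take $F=92.2$ MeV, $m_\pi=135$ MeV, and $m_u=2.2$ MeV,
$m_d=4.7$ MeV in the $\overline{\rm MS}$ scheme at 2 GeV. Then
$\Delta_\pi^{\rm QCD}=2.9\times10^{-5}$ GeV$^2$, compared with
$\Delta_\pi=1.26\times10^{-3}$ GeV$^2$, and
\beq\label{H0}
H(0)=16\pm5~{\rm MeV},\qquad
\frac{H(0)}{\sqrt2\,m_\tau}=(6.4\pm2.0)\times10^{-3}.
\eeq
The error combines the lattice uncertainty with two power-counting estimates:
20\% for the $O(\hat m)$ corrections, and $\alpha B/4\pi\simeq1.5$ MeV for the
electromagnetic term. The central value is 44 times smaller than that of
eq.~(\ref{old}) and 230 times smaller than that of Ref.~\cite{Gao}.

We turn to the $s$ dependence. Label the channels $\pi^-\pi^0$, $\pi^-\eta$
and $K^-K^0$ by $n=\pi,\eta,K$, and let $H_n$ be the corresponding matrix
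elements of $\bar du$, so that $H_\pi=H$. For $e=0$, keeping these two-meson
states, unitarity reads
\beq\label{unit}
{\rm Im}\,H=e^{-i\delta}\sin\delta\;H+R,\qquad
R=\sum_{n=\eta,K}\frac{k_n}{8\pi\sqrt s}\,{\cal T}_n^*H_n.
\eeq
Here $k_n$ is the momentum in channel $n$, each term is present above its
threshold, and ${\cal T}_n$ is the angular average of the amplitude for
$n\to\pi^-\pi^0$. In the first term $\delta$ is of zeroth order and $H$ of
first order. In $R$ the roles are reversed, so the two terms are of the same
order. The discontinuity of $H/\Omega$ is $2ie^{i\delta}R/|\Omega|$, and with
one subtraction
\beq\label{disp}
H(s)=\Omega(s)\left[H(0)+\frac s\pi\int_{(m_\eta+m_\pi)^2}^\infty
\frac{e^{i\delta(s')}R(s')\,ds'}{|\Omega(s')|\,s'(s'-s-i0)}\right].
\eeq
The integral is absent from eq.~(\ref{old}). It carries the $a_0(980)$
resonance of $H_\eta$ and $H_K$ into the two-pion channel. The SM amplitude of
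Ref.~\cite{DGM} is not affected at first order, since there $H$ is multiplied
by a further factor $m_d-m_u$.

At low energies $H(s)$ can be calculated in three-flavor chiral perturbation
theory \cite{GL85,Urech}. The leading Lagrangian is
\beq\label{L2}
{\cal L}_2=\frac{F^2}4\langle D_\mu UD^\mu U^\dagger+\chi(U+U^\dagger)\rangle
+\frac{F^2\Delta_\pi}2\langle QUQU^\dagger\rangle ,
\eeq
with $U=\exp(i\sqrt2\Phi/F)$, $\chi=2B\,{\rm diag}(m_u,m_d,m_s)$, and $Q$ the
quark charge matrix. The $\pi^0$ and $\eta$ fields enter $\Phi$ through
diagonal matrices with entries
\beq\label{ab}
a=\frac{(1,-1,0)}{\sqrt2}+\xi\frac{(1,1,-2)}{\sqrt6},\qquad
b=\frac{(1,1,-2)}{\sqrt6}-\xi\frac{(1,-1,0)}{\sqrt2},
\eeq
where $\xi=\frac{\sqrt3}4(m_d-m_u)/(m_s-\hat m)$ is the mixing angle. Since
$\bar du=B(\Phi^2)_{12}+\dots$, the tree values are
\beq\label{tree}
H_\pi^{(0)}=\sqrt{2/3}\,B\,\xi,\qquad H_\eta^{(0)}=\sqrt{2/3}\,B,\qquad
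H_K^{(0)}=B .
\eeq
The first agrees with eq.~(\ref{LET}), because at this order the strong
splitting is $\xi^2(m_\eta^2-m_\pi^2)$ and
$B(m_d-m_u)=\sqrt3\,\xi(m_\eta^2-m_\pi^2)$.

The quartic terms of eq.~(\ref{L2}) are
\beq
\frac1{12F^2}\left\langle[\Phi,\partial_\mu\Phi][\Phi,\partial^\mu\Phi]
+\chi\Phi^4+\Delta_\pi\,[\Phi,[\Phi,Q]]^2\right\rangle .
\eeq
For each cyclic ordering of four mesons with incoming momenta
$p_1,\dots,p_4$, the first two terms give the vertex
\beq\label{vertex}
-\frac1{2F^2}\Big[(p_1+p_3)^2-\frac13\sum p_r^2-\frac16\sum\chi_i\Big].
\eeq
The last sum runs over the four quark lines, and a $\pi^0$ or $\eta$ on a line
of flavor $i$ carries the weight $a_i$ or $b_i$. Let $t$ be the momentum
transfer squared between the two neutral mesons, $u$ the remaining Mandelstam
variable, and
\beq
w=3s-4m_K^2 .
\eeq
For $K^-K^0\to\pi^-\pi^0$, the three positions of the $\pi^0$ give
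$-(a_1t+a_2u+a_3s-\frac16\sum a_i\chi_i)/2F^2$, where
$\sum a_i\chi_i=-2\sqrt6\,\xi(m_K^2-m_\pi^2)$. Adding the $\Delta_\pi$ term
and treating the other two channels in the same way, one finds for
$n\to\pi^-\pi^0$
\beq\label{amps}
\begin{split}
F^2A_\pi&=t-m_\pi^2,\qquad F^2A_\eta=-\xi\left(t-\tfrac43m_\pi^2\right),\\
F^2A_K&=-\frac{t-u}{2\sqrt2}+\frac{\xi w}{2\sqrt6}-\frac{\Delta_\pi}{2\sqrt2}.
\end{split}
\eeq
The first two are the familiar $\pi\pi$ and $\eta\to3\pi$ amplitudes. The
electromagnetic part of the third vanishes for a soft $\pi^0$, where
$t-u=-\Delta_\pi$, as current algebra requires. Using
$3m_\eta^2=4m_K^2-m_\pi^2$, the angular averages are
\beq\label{T}
T_\pi=-\frac{s-2m_\pi^2}{2F^2},\qquad T_\eta=\frac{\xi w}{6F^2},\qquad
T_K=\frac{\xi w}{2\sqrt6F^2}-\frac{\Delta_\pi}{2\sqrt2F^2}.
\eeq

These amplitudes fix the $s$ dependence at one loop. The scalar vertex has no
derivatives, so tadpoles, wave function renormalization and corrections to the
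mixing give only constants. In the $s$-channel bubbles, the off-shell part of
the quartic vertex cancels a propagator and also gives a constant. The part
linear in $t-u$ integrates to a multiple of
$(p_--p_0)\cdot(p_-+p_0)=\Delta_\pi$ times the mass splitting in the loop,
and is of higher order in all three channels. Photon loops multiply
$H_\pi^{(0)}$ and are of higher order as well, and the electromagnetic
counterterms that contain $\chi$ have no derivatives. Of the two strong
counterterms with $\chi$ and derivatives, $L_4$ gives no two-meson vertex for
an off-diagonal source, while $L_5$ multiplies the tree vertex by
$1+4L_5s/F^2$ up to a constant. Each bubble contributes
$F^2T_nj_nH_n^{(0)}$, where for a channel with mesons $P$ and $P'$
\beq\label{j}
j_n(s)=-\frac1{16\pi^2F^2}\left[1+\int_0^1dy\,
\ln\frac{ym_P^2+(1-y)m_{P'}^2-y(1-y)s-i0}{\mu^2}\right].
\eeq
The constants are fixed by eq.~(\ref{LET}). To one-loop accuracy we thus
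obtain
\beq\label{oneloop}
H(s)=H(0)\left[1+W(s)-W(0)\right]
-\frac{B\Delta_\pi}{2\sqrt2}\left[j_K(s)-j_K(0)\right],
\eeq
\beq\label{W}
W(s)=\frac{4L_5^r\,s}{F^2}-\frac{s-2m_\pi^2}2\,j_\pi(s)
+\frac w6\,j_\eta(s)+\frac w4\,j_K(s).
\eeq
The coefficients of $s$ in the three loops add up to
$-\frac12+\frac12+\frac34=\frac34$. Their scale dependence therefore cancels
against $\mu\,dL_5^r/d\mu=-\frac38/(16\pi^2)$ \cite{GL85}, which checks the
calculation. There is no free parameter: the one-loop formula for
$F_K/F_\pi=1.19$ \cite{GL85} gives $L_5^r=0$ at $\mu_0\simeq1.27$ GeV. The
measured pion mass difference appears only in the last term of
eq.~(\ref{oneloop}). This term is below 3\% of $H(0)$ for $s\le0.5$ GeV$^2$,
and we set $e=0$ from here on.

Flavor symmetry gives a second check, in the form of a sum rule analogous to
Sirlin's relation for vector form factors \cite{Sirlin}. Expand about the
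SU(3) limit, at fixed $\xi$, in the traceless part $M$ of the quark mass
matrix. Let $X$ and $Y$ be the flavor matrices of the mesons and $S$ that of
the source. Bose symmetry, charge conjugation and the Cayley--Hamilton
identity leave $\langle S\{X,Y\}\rangle$ at zeroth order, and
\[
\langle\{S,M\}\{X,Y\}\rangle,\qquad \langle SM\rangle\langle XY\rangle,\qquad
\langle SX\rangle\langle MY\rangle+\langle SY\rangle\langle MX\rangle
\]
at first order. For the source $\bar du$ we have $\{S,M\}\propto S$ and
$\langle SM\rangle=0$, so only two functions $g_{1,2}(s)$ remain:
\beq
\begin{split}
H_K&=g_1,\qquad H_\eta=\sqrt{2/3}\,g_1+g_2\sum b_iM_i,\\
H_\pi&=\sqrt{2/3}\,\xi'g_1+g_2\sum a_iM_i .
\end{split}
\eeq
Here $\xi'=\xi[1+O(M)]$ is the exact mixing angle, which does not depend on
$s$. Eq.~(\ref{ab}) gives $\sum a_iM_i=3\xi\sum b_iM_i$. Normalizing each form
factor at the origin, $h_n=H_n/H_n(0)$, we find $h-h_K=3(h_\eta-h_K)$ at
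first order, that is,
\beq\label{sumrule}
h(s)=3h_\eta(s)-2h_K(s)+O\!\left((m_s-\hat m)^2\right).
\eeq
No expansion in $s$ is involved. In the SU(3) limit, $h$ is simply the
resonant form factor of the scalar octet. The one-loop results for $h_\eta$
and $h_K$ \cite{AM15} correspond to
$W_\eta=4L_5^rs/F^2+m_\pi^2j_\eta/3+wj_K/4$ and
$W_K=4L_5^rs/F^2+sj_K/4+wj_\eta/6$. Therefore
\beq
W-3W_\eta+2W_K=-\tfrac12(s-\Sigma_\pi)j_\pi+\tfrac32(s-\Sigma_\eta)j_\eta
-(s-\Sigma_K)j_K ,
\eeq
where $\Sigma_n=m_P^2+m_{P'}^2$. To first order in the splittings, $j_n$
depends on the channel only through $\Sigma_n$. The three weights sum to zero,
and $-\frac12\Sigma_\pi+\frac32\Sigma_\eta-\Sigma_K=0$ by the
Gell-Mann--Okubo relation. So eq.~(\ref{W}) satisfies the sum rule. The
second-order terms are sizable for physical masses, and we do not use
eq.~(\ref{sumrule}) numerically.

The one-loop formula should not be trusted much above $s=0.5$ GeV$^2$. To
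estimate $h$ up to 1 GeV$^2$ we use the on-shell resummation of
Refs.~\cite{OO,MO}, which was applied to isospin breaking in the neutral
channels in Ref.~\cite{HKP}. This step is a model beyond one loop. We set
$\mu=\mu_0$ and solve
\beq\label{BS}
H_n=H_n^{(0)}+F^2\sum_mT_{nm}\,j_m\,H_m .
\eeq
The entries $T_{\pi m}$ are those of eq.~(\ref{T}), and eq.~(\ref{vertex})
gives $F^2T_{\eta\eta}=m_\pi^2/3$, $F^2T_{\eta K}=w/(2\sqrt6)$ and
$F^2T_{KK}=s/4$. At first order in $\xi$, the $\eta$ and $K$ equations
decouple from the $\pi$ equation. With
\beq
d_n=1+\tfrac12(s-\Sigma_n)j_n,\qquad
N=\Big(1-\frac{m_\pi^2j_\eta}3\Big)\Big(1-\frac{sj_K}4\Big)
-\frac{w^2j_\eta j_K}{24},
\eeq
their solution is $H_\eta=H_\eta^{(0)}d_K/N$ and $H_K=H_K^{(0)}d_\eta/N$.
Since $T_{\pi K}=\xi T_{\eta K}$ and $H_\pi^{(0)}=\xi H_\eta^{(0)}$, the kaon
loop cancels when $\xi$ times the $\eta$ equation is subtracted from the
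$\pi$ equation. This leaves $d_\pi H_\pi=\xi d_\eta H_\eta$, and so
\beq\label{resum}
h(s)=\frac{Z(s)}{Z(0)},\qquad Z=\frac{d_\eta\,d_K}{d_\pi\,N}.
\eeq
This expression obeys three-channel unitarity, reduces to
eq.~(\ref{oneloop}) at one loop, and contains no new parameter. The factor
$1/N$ describes the $a_0(980)$.

We can now evaluate the asymmetry. For the vector form factor we use the same
expression as Ref.~\cite{Gao},
\beq
\frac1{F_V}=1-\frac s{m_\rho^2}
-\frac{is}{96\pi F^2}\left[\sigma^3+\tfrac12\sigma_K^3\,\theta(s-4m_K^2)\right],
\eeq
with $\sigma_K=(1-4m_K^2/s)^{1/2}$ and $m_\rho=775$ MeV. We take $m_K=495$
MeV, $m_\eta=548$ MeV in the loop function, and
$\Sigma_\eta=(4m_K^2+2m_\pi^2)/3$. Direct substitution gives the values in
Table~1. Where both apply, eqs.~(\ref{oneloop}) and (\ref{resum}) differ by
10\% or less. Above that region $|h|$ rises to about $3.6$ at $s=0.9$ GeV$^2$
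and its phase moves rapidly. As a result, the asymmetry changes sign a second
time between $0.9$ and 1 GeV$^2$, in addition to the zero near the $\rho$.

\begin{table}[t]
\begin{center}
\begin{tabular}{cccrrr}
\hline
$s$ (GeV$^2$) & $h$, eq.~(\ref{oneloop}) & $h$, eq.~(\ref{resum}) &
Re\,$K$ & Im\,$K$ & $10^6{\cal A}_S$\\
\hline
0.3 & $0.95-0.27i$ & $0.95-0.19i$ & $1.3$ & $-0.5$ & $12$\\
0.4 & $1.04-0.38i$ & $1.03-0.29i$ & $0.8$ & $-0.6$ & $7$\\
0.5 & $1.20-0.46i$ & $1.22-0.37i$ & $0.4$ & $-0.6$ & $3$\\
0.6 & & $1.5-0.4i$ & $-0.2$ & $-0.7$ & $-1$\\
0.7 & & $1.9-0.3i$ & $-0.8$ & $-0.8$ & $-7$\\
0.8 & & $2.6+0.0i$ & $-1.8$ & $-1.5$ & $-15$\\
0.9 & & $3.2+1.7i$ & $-2.1$ & $-3.7$ & $-18$\\
1.0 & & $0.4+2.3i$ & $1.1$ & $-3.2$ & $9$\\
\hline
\end{tabular}
\end{center}
\caption{The normalized scalar form factor, the function $K(s)$ of
eq.~(\ref{asym}), and the 2HDM asymmetry for
$\tan\beta/m_{H^\pm}=0.4$ GeV$^{-1}$. The last three columns use
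eq.~(\ref{resum}). The rows above $0.5$ GeV$^2$ are model estimates, and the
last column has an overall uncertainty of about 30\% from $H(0)$.}
\end{table}

In the 2HDM of type II at large $\tan\beta$, charged Higgs exchange gives
$\epsilon_S=-m_\tau m_d\tan^2\beta/m_{H^\pm}^2$. Eqs.~(\ref{asym}) and
(\ref{H0}) then yield
\beq\label{2HDM}
{\cal A}_S(s)=(8.6\pm2.7)\times10^{-6}
\left(\frac{\tan\beta/m_{H^\pm}}{0.4~{\rm GeV}^{-1}}\right)^2{\rm Re}\,K(s).
\eeq
We have kept the reference value of Ref.~\cite{Gao} for comparison; stronger
limits on $\tan\beta/m_{H^\pm}$ reduce the effect further. At $s=0.3$ GeV$^2$
the one-loop form factor gives ${\cal A}_S=(1.1\pm0.4)\times10^{-5}$. This is
only $0.2\%$ of the SM asymmetry there, which at lowest chiral order follows
from $F_S=\Delta_\pi/s$ \cite{DGM}. Over the range of Table~1, $|{\cal A}_S|$
is at most about $2\times10^{-5}$.

The same calculation applies to any heavy charged scalar. The largest coupling
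considered in Ref.~\cite{LRR}, ${\rm Re}\,\epsilon_S=-0.031$, gives
$|{\cal A}_S|\approx4\times10^{-4}$ at most in this range, whereas
eq.~(\ref{old}) gives about $10^{-2}$. For the $\tau^+$ one replaces
$\epsilon_S^*$ by $\epsilon_S$ in eq.~(\ref{asym}). The SM contribution then
cancels in the CP-odd combination
\beq
\tfrac12\left({\cal A}^{\tau^-}-{\cal A}^{\tau^+}\right)
=-(6.4\pm2.0)\times10^{-3}\;{\rm Im}\,\epsilon_S\;{\rm Im}\,K(s).
\eeq
Table~1 indicates that, in this range, it is largest in the $a_0(980)$ region,
where it is about five times its value at the $\rho$ peak.

We have determined the scalar contribution to the angular distribution
asymmetry in $\tau^-\to\pi^-\pi^0\nu_\tau$ decay at first order in isospin
breaking. Its normalization is fixed by the low-energy theorem (\ref{LET}),
which holds in the presence of electromagnetism. Its energy dependence is
given at one loop by eq.~(\ref{oneloop}), and it includes the $\eta\pi$ and
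$K\bar K$ channels. The normalization is more than two orders of magnitude
below the original 2HDM estimate and about 40 times below that of current
effective theory analyses, so bounds on $\epsilon_S$ projected from this
observable must be revised accordingly. The height of the $a_0(980)$ peak
remains model dependent, and we make no prediction above $s=1$ GeV$^2$. The
peak could be determined more accurately by evaluating eq.~(\ref{disp}) with
the dispersive form factors and amplitudes of Refs.~\cite{AM15,AM17}.

\end{document}
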